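\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{takeaway}{Take Away}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LW}{\mathrm{LW}}

\title{Optimal Non-Clairvoyant Scheduling with Release Dates\\ via Pacing Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of total completion time when jobs arrive online and their sizes stay unknown until they finish. No algorithm is better than $2$-competitive. This ratio was known to be attainable on one machine, and on parallel machines when all jobs arrive together. We prove that it is attainable with arbitrary release dates on any number of identical machines: Shortest Elapsed Time First is $2$-competitive. In the proof, the past of the schedule resembles a first-price pacing equilibrium, whose revenue equals its liquid welfare.

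We complement this result in two ways. First, the ratio $2$ does not survive eligibility constraints: on two machines with restricted assignment, no deterministic algorithm is better than $2.03$-competitive. Second, for weighted jobs on identical machines we obtain the ratio $2.11$. This is below the known lower bound of $2.19$ for Proportional Fairness, the algorithm behind the previous guarantees.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A scheduler in a computing system rarely knows how long a job will run, and it does not know which jobs will arrive next. It can only divide its machines among the jobs that are present and observe which of them finish. Motwani, Phillips and Torng~\cite{MPT94} introduced \emph{non-clairvoyant scheduling} to study this situation. They showed that for total completion time no algorithm, deterministic or randomized, is better than $2$-competitive. They also showed that Round Robin attains this ratio on identical machines when all jobs are present from the start.

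The picture is less clear when jobs arrive over time. The standard algorithm for parallel machines is \emph{Proportional Fairness} (PF), a market-based generalization of Round Robin~\cite{IKM18}. J\"ager, Lindermayr and Megow~\cite{JLM25} proved that PF is $3$-competitive for total completion time with release dates, on related machines and for restricted assignment. They also proved that its ratio is at least $2.19$, even on one machine, so no analysis of PF can reach the lower bound. A different rule, which favors the jobs that have received the least service, is $2$-competitive with release dates~\cite{JSSW}, but that result is for a single machine.

\medskip\noindent
\textbf{From Jobs to Budget-Constrained Buyers.}
Our approach has a parallel in online advertising. In a \emph{first-price pacing equilibrium} (FPPE)~\cite{CKP22}, each buyer scales its bids by a multiplier so as to respect its budget, and every good goes to the highest bidders. Caragiannis, Ipsen and Skoulakis~\cite{CIS26} showed that the revenue of an FPPE equals its \emph{liquid welfare}, the sum of the buyers' values capped at their budgets. They used this identity to prove that the revenue is at least half of the optimum.

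Capped sums arise in scheduling too. A job of size $\rho$ should be affected only by the first $\rho$ units of work of any other job, so $\rho$ acts as a budget for everyone else. We use such sums to answer the following question.

\begin{center}
\emph{Can a non-clairvoyant algorithm be $2$-competitive on parallel machines when jobs arrive over time?}
\end{center}

\subsection{Our Contributions and Results}

We begin with the reason why equal sharing fails in the presence of release dates.

\begin{example}[Equal sharing]\label{ex:rr}
There is one machine. At time $0$, $n$ jobs of size $3$ arrive, and at time $n$, another $n$ jobs of size $2$ arrive. Round Robin finishes all jobs at time $5n$ and has cost $10n^2$. Always running the job with the shortest remaining size has cost $\frac{29}{6}n^2+O(n)$. The ratio tends to $60/29>2$.
\end{example}

\emph{Shortest Elapsed Time First} (SETF) avoids this by letting late jobs catch up.

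\begin{example}[Catching up]
In Example~\ref{ex:rr}, SETF serves only the new jobs during $[n,2n]$ and then shares the machine equally. The new jobs finish at time $4n$ and the old ones at time $5n$, for a cost of $9n^2$.
\end{example}

On parallel machines, catching up has a side effect. A postponed job cannot recover the lost time, since it can use only one machine at once. The algorithm may later be forced to leave machines idle while an optimal schedule keeps them busy, and the resulting backlog delays all later jobs. Our main result is that this loss is fully covered by the release dates of those later jobs.

\begin{takeaway}
SETF is $2$-competitive for total completion time with release dates on any number of identical machines. The optimal competitive ratio for this problem is therefore exactly $2$.
\end{takeaway}

The algorithm is classical, and our contribution is its analysis. We stop the schedule at the arrival of a job and use that job's size as a budget for all earlier jobs. Whatever this size is, the past of the schedule satisfies the conditions of a pacing equilibrium with respect to the jobs that are still present. The equality of revenue and liquid welfare then bounds how far ahead an optimal schedule can be.

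It is natural to ask whether the ratio $2$ extends to \emph{restricted assignment}, where each job may use only some of the machines. Without release dates it does~\cite{JLM25}. We show that with release dates it does not.

\begin{takeaway}
With release dates, no deterministic non-clairvoyant algorithm is $2.03$-competitive for restricted assignment, even on two machines. The same holds for unrelated machines.
\end{takeaway}

\noindent
\textbf{Extension to Weighted Jobs.}
With unequal weights, one job can overtake another and the equilibrium property breaks. We replace the pacing multipliers by a smooth bidding function and prove that the weighted version of SETF is $2.11$-competitive on identical machines. This is better than any possible guarantee for PF. We do not determine the optimal ratio for weighted jobs, which we leave between $2$ and $2.11$.

\subsection{Related Work}

The closest earlier result is that of J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode~\cite{JSSW}, who proved that weighted SETF is $2$-competitive on one machine with release dates. Our argument also gives a new proof of their theorem. Beaumont et al.~\cite{BBEM12} obtained the ratio $2$ for weighted jobs on identical machines without release dates. SETF and its weighted version have also been studied for flow time with speed augmentation~\cite{KP00,BD07}.

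Im, Kulkarni and Munagala~\cite{IKM18} initiated the analysis of PF under general packing constraints. Besides the bounds mentioned above, \cite{JLM25} gives the ratio $4$ for weighted jobs on related machines and $4.62$ on unrelated machines. Very recently, J\"ager, Lindermayr and Zondervan~\cite{JLZ26} carried the single-machine guarantees of PF over to unrelated machines. For general packing constraints they proved that PF is $4$-competitive, and they gave a lower bound of $2+10^{-5}$ for all randomized algorithms. All of these upper bounds concern PF. To our knowledge, no non-clairvoyant ratio below $2.19$ was known for two or more machines with release dates.

Our proofs draw on several known ideas. Liquid welfare is due to Dobzinski and Paes Leme~\cite{DP14}. Our identity~\eqref{e:rev} resembles its equality with pacing revenue in~\cite{CIS26}, whose authors also combine a buyer-wise and a time-wise comparison through an intermediate quantity. Their factor-$2$ charging argument is related to the analysis of greedy allocation in~\cite{LLN06}. Multipliers that are inversely proportional to accumulated value appear in the pacing dynamics of Gao, Peysakhovich and Kroer~\cite{GPK21}. Accounting for delays pair by pair goes back to~\cite{MPT94}. Our lower bound on the optimum combines the mean busy time bound~\cite{EEI64,Goe97} with a quadratic potential of the kind used for fractional flow time~\cite{CGKM09}. The smooth bids in Section~\ref{s:weighted} follow the style of the AdWords analyses~\cite{MSVV07,BJN07}.

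\section{Preliminaries and Paper Organization}

There are $m$ identical machines and finitely many jobs. Job $j$ has a release date $r_j\ge 0$, a size $p_j>0$ and a weight $w_j>0$. Preemption and migration are free. As usual~\cite{MPT94,JLM25}, we describe a schedule by rates $y_j(t)$, where fractional rates stand for time sharing. The rates must satisfy
\[
0\le y_j(t)\le 1\quad\text{for every job } j, \qquad \sum_j y_j(t)\le m .
\]
The work received by job $j$ up to time $t$ is $x_j(t):=\int_0^t y_j(\tau)\,d\tau$. Its completion time $C_j$ is the first time at which $x_j(t)=p_j$. The job is \emph{active} during $[r_j,C_j)$ and has rate $0$ at all other times. The cost of a schedule is $\sum_j w_jC_j$. \emph{Total completion time} is the case in which all weights are equal.

A non-clairvoyant algorithm learns of job $j$ and its weight at time $r_j$, and learns $p_j$ only at time $C_j$. We write $\ALG$ for its cost and $\OPT$ for the optimal offline cost. The algorithm is \emph{$\gamma$-competitive} if $\ALG\le\gamma\cdot\OPT$ on every instance.

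\subsection{Shortest Elapsed Time First}

The \emph{level} of job $j$ at time $t$ is $\ell_j(t):=x_j(t)/w_j$. The job finishes when it reaches the level $\rho_j:=p_j/w_j$. Algorithm~\ref{alg} serves the jobs of lowest level. For equal weights it is SETF.

\begin{algorithm}[h]
\caption{Weighted Shortest Elapsed Time First (WSETF), at time $t$}\label{alg}
\DontPrintSemicolon
If at most $m$ jobs are active, give each of them rate $1$. Otherwise proceed as follows.\;
Group the active jobs by level. Let $G$ be the lowest group that, together with the groups below it, contains more than $m$ jobs.\;
Give rate $1$ to the jobs below $G$ and rate $0$ to the jobs above $G$.\;
Give each $j\in G$ the rate $\min(1,\pi w_j)$, with $\pi\ge0$ chosen so that all rates sum to $m$.\;
\end{algorithm}

The rates change only finitely often (Appendix~\ref{a:events}). We use two properties of the algorithm. Both are immediate from its definition and hold whenever an active job $j$ has rate $y_j(t)<1$.
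\begin{enumerate}
\item[(P1)] All machines are busy, that is, $\sum_i y_i(t)=m$.
\item[(P2)] Every job $i$ with $y_i(t)>0$ satisfies $\ell_i(t)\le \ell_j(t)$.
\end{enumerate}

\subsection{Pacing Equilibria and Liquid Welfare}

Consider buyers who value each unit of a good at $1$, where buyer $j$ has budget $B_j$ and receives $x_j$ units. In an FPPE, buyer $j$ bids a multiplier $\alpha_j\in[0,1]$, the units go to the highest bidders, and the winners pay their bids. No budget is exceeded, and a buyer with $\alpha_j<1$ spends its entire budget. Buyer $j$ therefore pays $\alpha_jx_j=\min(x_j,B_j)$, and the revenue equals the liquid welfare $\sum_j\min(x_j,B_j)$~\cite{CIS26}.

In our market the buyers are the jobs and the goods are the instants of time. Each instant has $m$ units, and a buyer can use at most one of them. Buyers also leave when they finish, so we prove directly the one equilibrium inequality that we need. It says that if the algorithm's rates respect the bids, then its revenue covers the bids of any other allocation.

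\begin{lemma}\label{l:price}
Fix a time $\tau$ in the schedule of WSETF, a set $S$ of jobs active at $\tau$, and a bid $a_i\ge0$ for every active job $i$. Suppose that $a_i\ge a_j$ whenever $j\in S$, $y_j(\tau)<1$ and $y_i(\tau)>0$. Then every feasible rate vector $y^\star$ satisfies
\[
\sum_{j\in S}a_jy^\star_j\le\sum_i a_i\,y_i(\tau).
\]
\end{lemma}
\begin{proof}
The claim is clear if all jobs of $S$ have rate $1$. Otherwise define the price $\beta:=\max\{a_j: j\in S,\ y_j(\tau)<1\}$. Every running job bids at least $\beta$, and every job of $S$ that bids more than $\beta$ has rate $1$. Hence
\[
\sum_{j\in S}a_jy^\star_j\le \beta m+\sum_{j\in S}\max(a_j-\beta,0)\le \beta m+\sum_i(a_i-\beta)\,y_i(\tau).
\]
By (P1), the right-hand side equals $\sum_i a_iy_i(\tau)$.
\end{proof}

\subsection{Results and Paper Organization}

Section~\ref{s:lower} proves the lower bound for restricted assignment, which shows that an optimal guarantee of $2$ must use the fact that the machines are interchangeable. Section~\ref{s:main} proves this guarantee for identical machines. Section~\ref{s:weighted} treats arbitrary weights.

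\section{Impossibility of Ratio 2 under Restricted Assignment}\label{s:lower}

In this section all weights are $1$, and each job comes with a set of eligible machines that is revealed at its release date.

\begin{theorem}\label{t:lower}
Every deterministic non-clairvoyant algorithm for total completion time with release dates and restricted assignment has competitive ratio at least $120/59>2.033$, even on two machines.
\end{theorem}

The instance forces a dilemma. If no further jobs arrive, the algorithm should let flexible jobs use the first machine. If many jobs arrive later and need that machine, it should have been reserved for the jobs that have no alternative.

We repeatedly use the following fact. If $k$ jobs of total size $P$ run on one machine from time $s$ in order of increasing size, then the $i$-th job finishes by time $s+iP/k$. Their total completion time is thus at most $ks+(k+1)P/2$. In all comparison schedules below, the jobs of each set run in this order.

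\subsection{Constructing the Instance}

Let $n$ be large. Two kinds of jobs are released at time $0$:
\begin{itemize}
\item $n$ \emph{rigid} jobs, which can run only on machine $1$;
\item $3n$ \emph{flexible} jobs, which can run on both machines.
\end{itemize}
To \emph{close} a job at time $t$ means to set its size to the work it has received by time $t$, plus $1/n^2$. A job closed at time $t$ finishes after time $t$. Since the algorithm is deterministic and non-clairvoyant, this choice is consistent with its behavior up to time $t$.

We run the algorithm until time $1$ without letting any job finish. Let $x\in[0,1]$ be the total work received by the rigid jobs. The flexible jobs have received at most $2-x$. We continue in one of two ways.
\begin{itemize}
\item If $x\ge 11/20$, we close all jobs at time $1$.
\item If $x<11/20$, we close the flexible jobs at time $1$ and release $5n$ \emph{late} jobs at time $1$, eligible only for machine $1$. We close the rigid and the late jobs at time $13-x$.
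\end{itemize}

\begin{claim}\label{c:one}
In the first case, $\ALG\ge 4n$ and $\OPT\le n(7-2x)/3+O(1)$.
\end{claim}
\begin{proof}
The algorithm finishes all $4n$ jobs after time $1$. Let $Z\le 2-x+3/n$ be the total size of the flexible jobs. Choose $n$ of them uniformly at random and run them on machine $1$, followed by the rigid jobs. Run the other $2n$ flexible jobs on machine $2$. The expected cost is at most
\[
\frac{n}{2}\cdot\frac Z3+n\cdot\frac Z3+\frac{n}{2}\cdot x+n\cdot\frac{2Z}{3}+O(1)
= n\left(\frac{7Z}{6}+\frac x2\right)+O(1)\le \frac{n(7-2x)}{3}+O(1).\qedhere
\]
\end{proof}

\begin{claim}\label{c:two}
In the second case, $\ALG\ge n(81-6x)$ and $\OPT\le n(39-3x/2)+O(1)$.
\end{claim}
\begin{proof}
The algorithm pays at least $3n$ for the flexible jobs and at least $6n(13-x)$ for the others.

Our comparison schedule runs all flexible jobs on machine $2$, at cost at most $\frac32 n(2-x)+O(1)$. It remains to schedule the other jobs on machine $1$ at cost $36n+O(1)$. Let $P$ and $Q$ be the total sizes of the rigid and of the late jobs. These jobs received work $x$ before time $1$ and at most $12-x$ afterwards, so $P+Q\le 12+6/n$.

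If $P\le2$, run the rigid jobs from time $0$ and the late jobs from time $\max(1,P)$. Up to $O(1)$, the cost is at most
\[
n\left(\frac P2+5\max(1,P)+\frac52(12-P)\right)=n\bigl(30-2P+5\max(1,P)\bigr)\le 36n .
\]
If $P>2$, run the rigid jobs from time $0$, interrupt them at time $1$ to run all late jobs, and then resume. At least $\lfloor n/P\rfloor$ rigid jobs finish by time $1$, and the others are delayed by $Q$. Up to $O(1)$, the cost is at most
\[
n\left(\frac P2+\Bigl(1-\frac1P\Bigr)(12-P)+5+\frac52(12-P)\right)=n\left(48-3P-\frac{12}{P}\right)\le 36n,
\]
since $3P+12/P\ge12$.
\end{proof}

Theorem~\ref{t:lower} follows by letting $n\to\infty$. In the first case the ratio is at least $12/(7-2x)-o(1)$, and $12/(7-2x)\ge120/59$. In the second case it is at least $(81-6x)/(39-3x/2)-o(1)$. This fraction is decreasing in $x$ and exceeds $2.035$ at $x=11/20$.

\section{Optimality of SETF on Identical Machines}\label{s:main}

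We now prove our main result. By the lower bound of~\cite{MPT94}, the ratio cannot be improved.

\begin{theorem}\label{t:main}
SETF is $2$-competitive for total completion time with release dates on $m$ identical machines, for every $m\ge1$.
\end{theorem}

We keep the weights general for as long as possible, because Section~\ref{s:weighted} reuses the first two steps. Unstarred quantities refer to the schedule of WSETF. Starred quantities refer to a fixed optimal schedule. We order the jobs by release date, breaking ties arbitrarily, and write $j\prec k$ if $j$ comes before $k$.

The two schedules are compared through an intermediate market, one for each job.

\begin{definition}[the market of job $k$]\label{d:market}
The market of job $k$ takes place up to time $t:=r_k$. Its buyers are the jobs $J:=\{j:j\prec k\}$, and buyer $j$ has budget $B_j:=w_j\rho_k$. Let $A:=\{j\in J: C_j>t\}$ be the buyers that the algorithm has not finished, and let $F:=J\setminus A$. We set
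\begin{align*}
U_k&:=\sum_{j\in A}\Bigl(2\min(p_j,B_j)-\min(x_j(t),B_j)\Bigr),\\
O_k&:=\sum_{j\in J}\left(1-\frac{x^\star_j(t)}{p_j}\right)\min(p_j,B_j).
\end{align*}
\end{definition}

Jobs outside $J$ receive no work before time $t$ in either schedule. Informally, $U_k$ measures the delay that job $k$ suffers and causes under the algorithm, and $O_k$ is the capped backlog that it finds in the optimal schedule. The proof consists of three inequalities:
\begin{align}
\ALG&\le\sum_k w_k\left(r_k+p_k+\frac{U_k}{m}\right) &&\text{(job-wise comparison)},\label{e:job}\\
\OPT&\ge\sum_k w_k\left(r_k+\frac{p_k}{2}+\frac{O_k}{m}\right) &&\text{(time-wise comparison)},\label{e:time}\\
U_k&\le 2\,O_k+m\,r_k\quad\text{for every } k &&\text{(market comparison)}.\label{e:market}
\end{align}
Substituting \eqref{e:market} into \eqref{e:job} gives exactly twice the right-hand side of \eqref{e:time}, which proves Theorem~\ref{t:main}.

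\subsection{The Job-Wise and Time-Wise Comparisons}

\begin{lemma}\label{l:job}
Inequality~\eqref{e:job} holds for arbitrary weights.
\end{lemma}
\begin{proof}
For $i\ne j$, let $d_{ij}$ be the work that job $i$ receives while job $j$ is active and has rate less than $1$. Let $T_j$ be the total time during which $j$ has rate $1$. For the rest of its active period all machines are busy by (P1), and $j$ itself receives $p_j-T_j$ work. Therefore
\begin{equation}\label{e:flow}
C_j-r_j= T_j+\frac1m\Bigl(p_j-T_j+\sum_{i\ne j}d_{ij}\Bigr)\le p_j+\frac1m\sum_{i\neq j}d_{ij}.
\end{equation}
By (P2), all work counted in $d_{ij}$ is done while the level of $i$ is at most $\rho_j$.

Consider a pair $j\prec k$, and let $B_j=w_j\rho_k$. If $C_j\le r_k$, the two jobs are never active together and $d_{jk}=d_{kj}=0$. Otherwise $j$ belongs to the set $A$ in the market of $k$, and
\[
w_jd_{kj}\le w_j\min(p_k,w_k\rho_j)=w_k\min(p_j,B_j),
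\qquad
d_{jk}\le\min(p_j,B_j)-\min(x_j(r_k),B_j).
\]
Summing over $j\prec k$ gives $\sum_{j\prec k}(w_jd_{kj}+w_kd_{jk})\le w_kU_k$. The lemma follows by multiplying \eqref{e:flow} by $w_j$ and summing over all jobs.
\end{proof}

\begin{lemma}\label{l:time}
Inequality~\eqref{e:time} holds for arbitrary weights.
\end{lemma}
\begin{proof}
For $\tau\ge r_j$, let $f_j(\tau):=1-x^\star_j(\tau)/p_j$ be the unfinished fraction of job $j$ in the optimal schedule. Set $f_j(\tau):=0$ for $\tau<r_j$. Rates are at most $1$, so $C_j^\star-r_j\ge p_j$ and $f_j(\tau)\le\min(1,(C^\star_j-\tau)/p_j)$ on $[r_j,C_j^\star]$. Hence
\begin{equation}\label{e:busy}
\int_0^\infty f_j(\tau)\,d\tau\le C^\star_j-r_j-\frac{p_j}{2}.
\end{equation}
Consider the potential
\[
\Phi(\tau):=\sum_{j\prec k}w_jw_k\min(\rho_j,\rho_k)\,f_j(\tau)f_k(\tau),
\]
where the sum ranges over all pairs. It is $0$ before the first release and after the last completion. The release of job $k$ increases it by $w_kO_k$, where simultaneous releases are handled in the order $\prec$. Between releases it decreases at the rate
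\[
\sum_j\frac{y^\star_j(\tau)}{p_j}\sum_{i\ne j}w_jw_i\min(\rho_j,\rho_i)f_i(\tau)
\le\sum_j y^\star_j(\tau)\sum_i w_if_i(\tau)\le m\sum_i w_if_i(\tau),
\]
because $w_j\min(\rho_j,\rho_i)\le p_j$. The total increase equals the total decrease, so
\[
\sum_kw_kO_k\le m\sum_iw_i\int_0^\infty f_i(\tau)\,d\tau .
\]
Together with \eqref{e:busy}, this proves the lemma.
\end{proof}

\subsection{The Schedule as a Pacing Equilibrium}

It remains to prove \eqref{e:market}. The only step that needs equal weights is the next claim, which says that a job that is still present is never overtaken.

\begin{claim}\label{c:order}
Suppose that all weights are equal, or that $m=1$. Let jobs $i$ and $j$ be released by time $\tau$, and let $\tau\le t<C_j$. If $\ell_i(\tau)\le\ell_j(\tau)$, then $\ell_i(t)\le\ell_j(t)$.
\end{claim}
\begin{proof}
Consider a time in $[\tau,t]$ at which $\ell_i>\ell_j$. If $y_i>0$ at that time, then $y_j=1$ by (P2). For $m=1$ this is impossible, so $y_i=0$. For equal weights it implies $y_i/w_i\le y_j/w_j$. In both cases the continuous function $\ell_i-\ell_j$ does not increase while it is positive. It is non-positive at time $\tau$, so it remains non-positive.
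\end{proof}

Fix a job $k$ and use the notation of Definition~\ref{d:market}. We assign pacing multipliers in hindsight, according to the work received by time $t$:
\[
\alpha_j:=\min\left(1,\frac{B_j}{x_j(t)}\right)=\min\left(1,\frac{\rho_k}{\ell_j(t)}\right),
\]
with $\alpha_j:=1$ if $x_j(t)=0$. A buyer who pays $\alpha_j$ per unit of work stays within its budget, and it is paced only if it spends the whole budget. As in an FPPE, the revenue is thus the liquid welfare:
\begin{equation}\label{e:rev}
\sum_{j\in J}\alpha_jx_j(t)=\sum_{j\in J}\min(x_j(t),B_j)=:\LW .
\end{equation}
The algorithm knows neither $t$ nor $\rho_k$ in advance. Nevertheless, Claim~\ref{c:order} implies that no buyer in $A$ ever loses machine time to a lower bid. This gives the following bound.

\begin{lemma}\label{l:eq}
If all weights are equal, or if $m=1$, then $\sum_{j\in A}\alpha_jx^\star_j(t)\le\LW$.
\end{lemma}
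\begin{proof}
Fix $\tau<t$ and let $S:=\{j\in A:r_j\le\tau\}$. All jobs of $S$ are active at time $\tau$. Suppose that $j\in S$, $y_j(\tau)<1$ and $y_i(\tau)>0$. Then $\ell_i(\tau)\le\ell_j(\tau)$ by (P2), so $\ell_i(t)\le\ell_j(t)$ by Claim~\ref{c:order}, and hence $\alpha_i\ge\alpha_j$. Lemma~\ref{l:price} therefore applies with the bids $\alpha_i$. Jobs in $A\setminus S$ are not yet released, so we obtain
\[
\sum_{j\in A}\alpha_jy_j^\star(\tau)\le\sum_{i\in J}\alpha_iy_i(\tau).
\]
Integrate over $[0,t)$ and apply \eqref{e:rev}.
\end{proof}

\begin{lemma}\label{l:market}
If all weights are equal, or if $m=1$, then inequality~\eqref{e:market} holds.
\end{lemma}
\begin{proof}
Define
\[
V:=\sum_{j\in J}\min\left(1,\frac{B_j}{p_j}\right)x^\star_j(t),\qquad
L_A:=\sum_{j\in A}\min(x_j(t),B_j),\qquad
L_F:=\sum_{j\in F}\min(p_j,B_j).
\]
Then $\LW=L_A+L_F$ and $O_k=\sum_{j\in J}\min(p_j,B_j)-V$. Consequently,
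\begin{equation}\label{e:diff}
U_k-2O_k=2V-L_A-2L_F .
\end{equation}
We bound $V$ in two ways. First, $V\le\sum_jx^\star_j(t)\le mt$.

Second, we treat finished and unfinished buyers separately. A buyer $j\in F$ contributes at most $\min(p_j,B_j)$ to $V$, since $x_j^\star(t)\le p_j$. A buyer $j\in A$ contributes at most $\alpha_jx_j^\star(t)$, since $x_j(t)\le p_j$. By Lemma~\ref{l:eq},
\[
V\le L_F+\LW=L_A+2L_F .
\]
Adding the two bounds and substituting into \eqref{e:diff} gives $U_k-2O_k\le mt=mr_k$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}
Lemma~\ref{l:market} also covers arbitrary weights on one machine, which recovers the theorem of~\cite{JSSW}.
\end{remark}

\section{Guarantees for Weighted Jobs}\label{s:weighted}

With unequal weights and several machines, Claim~\ref{c:order} is false. If two jobs both run at rate $1$, the level of the lighter one grows faster, so it can overtake a job that it delayed earlier. We show that this costs little.

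\begin{theorem}\label{t:weighted}
WSETF is $2.11$-competitive for total weighted completion time with release dates on $m$ identical machines, for every $m\ge 1$.
\end{theorem}

Let $c:=0.11$. Lemmas~\ref{l:job} and~\ref{l:time} hold for arbitrary weights, so it suffices to replace \eqref{e:market} by
\begin{equation}\label{e:wmarket}
U_k\le(2+c)\,O_k+(1+c)\,m\,r_k\qquad\text{for every job }k.
\end{equation}
Indeed, \eqref{e:job} and \eqref{e:wmarket} give $\ALG\le\sum_kw_k\bigl((2+c)r_k+p_k+(2+c)O_k/m\bigr)$, which is at most $(2+c)\OPT$ by \eqref{e:time}.

To prove \eqref{e:wmarket}, we let each buyer bid according to its \emph{current} level rather than its level at time $t$. The algorithm respects such bids even when overtaking occurs. The price of this change is that revenue no longer equals liquid welfare. The next lemma provides a bidding function for which the discrepancy is small. Its proof is a calculation, given in Appendix~\ref{a:psi}.

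\begin{lemma}\label{l:psi}
There is a continuous non-increasing function $\psi:[0,\infty)\to[0,1]$ with the following property. Let $\Psi(z):=\int_0^z\psi(u)\,du$. For all $\sigma>0$ and $z,d\in[0,\sigma]$,
\begin{align}
2\min(\sigma,1)-\min(z,1)&\le(2+c)\Bigl(1-\frac d\sigma\Bigr)\min(\sigma,1)+(1+c)\,d+\psi(z)\,d-\Psi(z),\label{e:a}\\
0&\le(2+c)\Bigl(1-\frac d\sigma\Bigr)\min(\sigma,1)+(1+c)\,d-\Psi(\sigma).\label{e:b}
\end{align}
\end{lemma}

Fix a job $k$ and use the notation of Definition~\ref{d:market}. Let $z_j(\tau):=x_j(\tau)/B_j=\ell_j(\tau)/\rho_k$. The following lemma takes the place of Lemma~\ref{l:eq}.

\begin{lemma}\label{l:weq}
For arbitrary weights, $\sum_{j\in A}\psi(z_j(t))\,x^\star_j(t)\le\sum_{j\in J}B_j\,\Psi(z_j(t))$.
\end{lemma}
\begin{proof}
Fix $\tau<t$ and let $S:=\{j\in A:r_j\le\tau\}$. Since $\psi$ is non-increasing, (P2) shows that the bids $a_i:=\psi(z_i(\tau))$ satisfy the hypothesis of Lemma~\ref{l:price}. Also, $\psi(z_j(t))\le\psi(z_j(\tau))$ for every $j$. Hence
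\[
\sum_{j\in A}\psi(z_j(t))\,y^\star_j(\tau)\le\sum_{i\in J}\psi(z_i(\tau))\,y_i(\tau).
\]
The derivative of $B_i\Psi(z_i(\tau))$ with respect to $\tau$ is $\psi(z_i(\tau))\,y_i(\tau)$. Integrating over $[0,t)$ proves the lemma.
\end{proof}

We can now finish the proof of Theorem~\ref{t:weighted}. For each buyer $j$, set $\sigma=p_j/B_j$, $z=z_j(t)$ and $d=x^\star_j(t)/B_j$. Apply \eqref{e:a} if $j\in A$. Apply \eqref{e:b} if $j\in F$, in which case $z=\sigma$. Multiplying by $B_j$ and summing over $J$ gives
\[
U_k\le(2+c)\,O_k+(1+c)\sum_{j\in J}x^\star_j(t)+\sum_{j\in A}\psi(z_j(t))\,x^\star_j(t)-\sum_{j\in J}B_j\Psi(z_j(t)).
\]
The first sum is at most $mt=mr_k$. The last two sums together are non-positive by Lemma~\ref{l:weq}. This proves \eqref{e:wmarket}.

\section{Conclusion}

We determined the optimal non-clairvoyant competitive ratio for total completion time on identical machines with release dates. It equals $2$, as it does on one machine without release dates, and SETF attains it. The central step is that the schedule is, in hindsight, a pacing equilibrium for every budget level at once. For deterministic algorithms this guarantee cannot be extended to restricted assignment, where release dates make the problem strictly harder.

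Three questions remain. For weighted jobs on identical machines, the optimal ratio lies between $2$ and $2.11$, and we do not know its value. For related machines, our pairwise bound on delays does not apply directly, and we do not know whether the ratio $2$ is attainable. Finally, Theorem~\ref{t:lower} concerns deterministic algorithms, and it leaves open whether randomization restores the ratio $2$ for restricted assignment.

\appendix

\section{Algorithm~\ref{alg} Is Well Defined}\label{a:events}

Suppose that more than $m$ jobs are active, and let $\mu$ be $m$ minus the number of jobs below $G$. Then $0\le\mu<|G|$. The function $\pi\mapsto\sum_{j\in G}\min(1,\pi w_j)$ is continuous and increases strictly from $0$ until it reaches $|G|$. It therefore takes the value $\mu$ at a unique $\pi$.

Consider a period without releases or completions. The jobs of $G$ with $\pi w_j\le1$ gain level at the common speed $\pi$. A job of $G$ with $\pi w_j>1$ has rate $1$ and speed $1/w_j<\pi$, so it immediately falls below the others. This reduces both $|G|$ and $\mu$ by one and changes no rate. The rates can therefore change only at two kinds of events:
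\begin{enumerate}
\item the group $G$ reaches the level of the next group above it;
\item a job below $G$ reaches the level of $G$.
\end{enumerate}
An event of the first kind reduces the number of groups above $G$, and no event increases it. So there are finitely many such events.

At an event that is only of the second kind, each joining job satisfies $\pi w_j<1$ and increases $\mu$ by one, so $\pi$ increases. A job that has fallen below $G$ satisfies $1/w_j<\pi$ and cannot rejoin until $\pi$ decreases. Hence each job joins $G$ at most once between two events of the first kind. There are finitely many releases and completions, so the rates change finitely often.

\section{Omitted Proof of Section~\ref{s:weighted}}\label{a:psi}

\begin{proof}[Proof of Lemma~\ref{l:psi}]
Let $z_0:=\exp\bigl((1-ce)/(1+c)\bigr)$. For $c=0.11$ the exponent lies between $0$ and $0.632$, so
\begin{equation}\label{e:z0}
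1<z_0<1.89<\frac{2+c}{1+c}.
\end{equation}
Define
\[
\psi(z):=\begin{cases}
1-c\,e^{z}, & 0\le z\le1,\\
(1+c)\ln(z_0/z), & 1\le z\le z_0,\\
0,& z\ge z_0.
\end{cases}
\]
This function is continuous and non-increasing, with $\psi(0)=1-c$. Let $h(z):=1+c+\psi(z)$, so that $1\le h(z)\le2$. We record three facts.

\begin{enumerate}
\item[(i)] For $z\le1$, we have $2-z+\Psi(z)=h(z)$. This follows from $\Psi(z)=z-c(e^z-1)$.

\item[(ii)] For $z\ge1$, we have $1+\Psi(z)\le z\,h(z)$. Equality holds at $z=1$ by (i). The difference $z\,h(z)-1-\Psi(z)$ has derivative $1+c+z\psi'(z)$, which is $0$ on $(1,z_0)$ and positive beyond $z_0$. In particular, $\Psi(z_0)=(1+c)z_0-1$.

\item[(iii)] For all $z\ge 0$, we have $\Psi(z)\le(1+c)\min(z,1)$. For $z\le1$ this follows from $\psi\le1$. For $z\ge1$ we have $\Psi(z)\le\Psi(z_0)=(1+c)z_0-1$, which is at most $1+c$ by \eqref{e:z0}.
\end{enumerate}

Inequalities \eqref{e:a} and \eqref{e:b} are affine in $d$, so it suffices to check $d=0$ and $d=\sigma$.

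For $d=0$, inequality \eqref{e:a} reads $\Psi(z)\le c\min(\sigma,1)+\min(z,1)$. This follows from (iii) and $z\le\sigma$.

For $d=\sigma$, inequality \eqref{e:a} reads
\[
2\min(\sigma,1)-h(z)\,\sigma-\min(z,1)+\Psi(z)\le0 .
\]
Since $1\le h(z)\le 2$, the left-hand side is non-decreasing in $\sigma$ on $(0,1]$ and decreasing afterwards. Over $\sigma\ge z$ it is thus maximized at $\sigma=\max(1,z)$. At this point the inequality follows from (i) if $z\le1$ and from (ii) if $z\ge1$.

Finally, inequality \eqref{e:b} reads $\Psi(\sigma)\le(2+c)\min(\sigma,1)$ for $d=0$ and $\Psi(\sigma)\le(1+c)\sigma$ for $d=\sigma$. Both follow from (iii).
\end{proof}

\end{document}
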